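\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem}{Open problem}
\numberwithin{thm}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Li}{Li}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Kbar}{\bar{K}}

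\title{Radical Characterizations of Elliptic Curves,\\ One Prime at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be an elliptic curve over a number field $K$. Hall and Perucca showed that the $K$-isogeny class of $A$ can be recovered from knowing which primes $\ell$ in an infinite set divide $\#A(k_\p)$, as $\p$ runs over a set of density one. We prove that a local statement underlies this: for almost every prime $p$, every elliptic curve over $\F_p$ is determined up to isogeny by the radical of its number of points. We also prove a counterpart for a single prime $\ell$, and we deduce that either one of the two infinite sets of primes can be replaced by a finite set.
\end{abstract}


\section{Introduction}

Let $A,A'$ be elliptic curves over a number field $K$, and write $S$ for the set of primes $\p$ of $K$ at which both have good reduction. By Faltings \cite{Faltings}, the curves are $K$-isogenous exactly when $\#A(k_\p)=\#A'(k_\p)$ for all $\p\in S$. Hall and Perucca \cite[th.~1.1]{HP} proved that it is enough to know
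\begin{equation}\label{eqn:hp}
	\ell\mid\#A(k_\p)\quad\Longleftrightarrow\quad\ell\mid\#A'(k_\p)
\end{equation}
for all $\p$ in a set of density one and all $\ell$ in an infinite set $\Lambda$ of primes. Ratazzi \cite{Ratazzi} extended this to abelian varieties fully of type GSp, and Perucca \cite{Perucca} showed that one implication in (\ref{eqn:hp}) suffices. Hui \cite{Hui} treated square-free abelian varieties with connected monodromy groups, for $\Lambda$ of density one. All of these results use almost every $\p$ and infinitely many $\ell$, and they rest on the structure of the Galois images for $\ell$ large in terms of the varieties.

We show that, for elliptic curves, condition (\ref{eqn:hp}) is already rigid when one of the two primes is held fixed. We first fix $\p$. Call a rational prime $p$ \emph{exceptional} if there are two elliptic curves over $\F_p$ which are not $\F_p$-isogenous and whose numbers of points have the same radical. For instance $23$ is exceptional, because of the orders $18$ and $24$. Let $\Ex(x)$ be the number of exceptional primes up to $x$.

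\begin{thm}\label{thm:local}
There is an absolute constant $c>0$ such that, for all large $x$,
\[
	\Ex(x)\leq x\exp\left(-c\,\frac{(\log\log x)^2}{\log\log\log x}\right).
\]
In particular, for all primes $p$ outside a set of density zero, two elliptic curves over $\F_p$ are $\F_p$-isogenous if and only if their numbers of points have the same radical.
\end{thm}

The bound is $O(x/(\log x)^B)$ for every $B$, and the exceptional set does not depend on any curve or number field. Next we fix $\ell$. Here nothing is assumed about the Galois images.

\begin{thm}\label{thm:ell}
Suppose $\ell\geq5$ lies under a prime of $S$ which is unramified over $\Q$. Then the following are equivalent:
\begin{enumerate}
\item condition (\ref{eqn:hp}) holds for all $\p$ in a set of density one;
\item $\#A(k_\p)\equiv\#A'(k_\p)\pmod\ell$ for every $\p\in S$ not lying over $\ell$.
\end{enumerate}
\end{thm}

These two theorems lead to a finite form of the theorem of Hall and Perucca, which contains the original one. Let $N$ be the product of the rational primes which divide $6$, ramify in $K$, or lie under a prime outside $S$.

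\begin{thm}\label{thm:finite}
There is a constant $c_K$, depending only on $K$, with the following property. Let $X=N^{c_K}$, and let $\Lambda$ be a finite set of primes not dividing $N$ whose product exceeds $4\sqrt X$. Then the following are equivalent:
\begin{enumerate}
\item $A,A'$ are $K$-isogenous;
\item $\#A(k_\p)$ and $\#A'(k_\p)$ have the same radical for every $\p\in S$ of norm at most $X$;
\item for each $\ell\in\Lambda$, condition (\ref{eqn:hp}) holds for all $\p$ in a set of density one.
\end{enumerate}
Under GRH, the same holds with $X=c_K(\log N)^2$.
\end{thm}

The conditional bound has the same order as Serre's bound for the least $\p$ at which the numbers of points themselves differ (cf.~\cite[cor.~4.8]{BK}). Sets of density zero can also be used.

\begin{thm}\label{thm:thin}
Suppose $A,A'$ are not $\Kbar$-isogenous. The number of $\p\in S$ of norm at most $x$, ordinary for $A$, such that $\#A(k_\p)$ and $\#A'(k_\p)$ have the same radical is $O(x/(\log x)^{8/7-\e})$. Under GRH it is $O(x^{41/42+\e})$. If $A$ has no complex multiplication over $\Kbar$, then the restriction to ordinary primes can be omitted.
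\end{thm}

Thus equality of the radicals on any set of ordinary primes with $\sum1/\#k_\p=\infty$ forces a $\Kbar$-isogeny.

One would like theorem~\ref{thm:local} to hold for all large $p$, or at least with a power saving. Our last result shows that the first is false under the Riemann hypothesis, and that the second is equivalent to a weak form of the $abc$ conjecture, which we do not prove. Put
\[
	\mu(X)=\min\{\,(v-u)\rad(uv)\ :\ 0<u<v,\ \gcd(u,v)=1,\ v\geq X\,\}.
\]

\begin{thm}\label{thm:size}
The function $\Ex$ has the following properties:
\begin{enumerate}
\item the Riemann hypothesis implies $\Ex(x)\geq\sqrt x$ for all large $x$;
\item the $abc$ conjecture implies $\Ex(x)\ll x^{3/4+\e}$;
\item $\Ex(x)\ll x^{1-\delta}$ for some $\delta>0$ if and only if $\mu(X)\gg X^{\delta'}$ for some $\delta'>0$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:local} is proved in section~\ref{sec:local}, without Galois representations. Its starting point is the link between close integers with equal radicals and $abc$ triples, which appears in the work of Cochrane and Dressler \cite{CD}. Pasten's theorem \cite{Pasten} limits the effect of each triple, and the main new ingredient is a uniform count of the triples (proposition~\ref{prop:count}). Theorem~\ref{thm:ell} is proved in section~\ref{sec:ell}, using Serre's description of inertia \cite{Serre72} in place of his open image theorem. The other three theorems are proved in sections~\ref{sec:global} and~\ref{sec:size}. Strong results on the zeros of Dedekind zeta functions have recently been announced (cf.~\cite{FSW}), but we use none of them. We leave the following unanswered:

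\begin{problem}
Is $\Ex(x)=x^{1/2+o(1)}$? For fixed $A,A'$, are there only finitely many $\p$ such that $\#A(k_\p)$ and $\#A'(k_\p)$ are distinct and have the same radical?
\end{problem}

\subsection{Notation}

We use these symbols:
\begin{itemize}
\item $p,\ell$ : rational primes
\item $\rad(n)$, $\omega(n)$ : product and number of the distinct primes dividing $n$
\item $G_K$ : the group $\Gal(\Kbar/K)$
\item $k_\p$, $q_\p$ : residue field and norm of $\p$
\item $a_\p$, $a'_\p$ : the traces $q_\p+1-\#A(k_\p)$ and $q_\p+1-\#A'(k_\p)$
\item $D_L$ : absolute discriminant of a number field $L$
\item GRH : the Riemann hypothesis for all Dedekind zeta functions
\item $\e$ : an arbitrary positive number
\end{itemize}
Implied constants may depend on $\e$. They may also depend on $K$ in section~\ref{sec:dist} and in the proof of theorem~\ref{thm:finite}, and on $K,A,A'$ in theorem~\ref{thm:thin} and its proof. Otherwise they are absolute.


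\section{Reductions of elliptic curves}

\subsection{Hasse Intervals}

Let $I_p=[\,p+1-2\sqrt p,\ p+1+2\sqrt p\,]$.

\begin{lem}\label{lem:hasse}
A prime $p$ is exceptional if and only if $I_p$ contains two distinct integers with the same radical. In particular, if $n<n'\leq n+\sqrt n$ and $\rad(n)=\rad(n')$, then every prime in $[n,n+\sqrt n\,]$ is exceptional.
\end{lem}

\begin{proof}
The orders of the elliptic curves over $\F_p$ are exactly the integers in $I_p$ \cite[th.~4.1]{Waterhouse}, and two such curves are $\F_p$-isogenous if and only if their orders agree \cite{Tate}. In the second statement, both $n$ and $n'$ are within $\sqrt n+1\leq2\sqrt p$ of $p+1$.
\end{proof}

\begin{rem}
The one-sided condition of \cite{Perucca} has no such local form. For every $p$, the interval $I_p$ contains $m^2$ and $m(m+1)$, where $m=\lfloor\sqrt p\rfloor$, and the radical of the first divides that of the second.
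\end{rem}

\subsection{Distinguishing Primes}\label{sec:dist}

This subsection is needed only for theorem~\ref{thm:finite}. Suppose $A,A'$ are not $K$-isogenous. Let $V,V'$ be their rational $2$-adic Tate modules, and let $\tau:G_K\to\Z_2$ be the difference of the two characters. Then $\tau(\Frob_\p)=a_\p-a'_\p$ for $\p\nmid N$. By \cite{Faltings}, the modules $V,V'$ are semisimple and have no common constituent, so $\tau\neq0$.

Let $\mathcal X$ be the finite set of characters $\chi:G_K\to\{\pm1\}$ unramified outside $N$, and let $K_\chi$ be the field cut out by $\chi$. The next lemma is a variant of the Faltings--Serre construction (cf.~\cite[th.~4.7]{BK}).

\begin{lem}\label{lem:deviation}
Suppose $\chi\in\mathcal X$ and $f\in\{\tau,(1-\chi)\tau\}$ is not identically zero. There are a Galois extension $L/K$ of degree at most $2^{17}$, unramified outside $N$ and containing $K_\chi$, and a conjugacy class $C\subseteq\Gal(L/K)$, such that $f$ has no zero on the preimage of $C$.
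\end{lem}

\begin{proof}
Let $\mathcal M$ be the $\Z_2$-span of the image of $G_K$ acting on $V\oplus V'\oplus(V\otimes\chi)\oplus(V'\otimes\chi)$. It is a ring, free of rank at most $16$ over $\Z_2$, and $f$ extends to a linear form on it. Let $2^m$ be the largest power of $2$ dividing all values of $f$. The reduction of $2^{-m}f$ modulo $2$ is a non-zero class function on the image of $G_K$ in $(\mathcal M/2\mathcal M)^\times$. Take for $L$ the compositum of $K_\chi$ and the field cut out by this image, and for $C$ a class on which the reduction is non-zero.
\end{proof}

\begin{lem}\label{lem:cm}
If $\chi\in\mathcal X$ and $(1-\chi)\tau=0$, then $\chi$ lies in a finite set depending only on $K$.
\end{lem}

\begin{proof}
Suppose $\chi\neq1$. Comparing the positive parts of the virtual characters $\tau$ and $\chi\tau$ gives $V\simeq V\otimes\chi$. Thus $A$ is $K$-isogenous to its twist by $\chi$, so it has a non-zero $\Kbar$-endomorphism on which $G_K$ acts through $\chi$. Therefore $A$ has complex multiplication by an order in an imaginary quadratic field $E$, and $K_\chi=KE$. The class number of $E$ is at most $[K:\Q]$, which leaves finitely many $E$.
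\end{proof}

Call $p$ \emph{distinguishing} if some $\p\in S$ of norm $p$ has $a_\p\neq a'_\p$. We need a positive proportion of the small primes to be distinguishing, even in the presence of a Landau--Siegel zero.

\begin{prop}\label{prop:many}
There is a constant $c_1$, depending only on $K$, such that for $x\geq N^{c_1}$ there are $\gg x/\log x$ distinguishing primes up to $x$. Under GRH this holds for $x\geq c_1(\log N)^2$.
\end{prop}

\begin{proof}
Choose $\chi\in\mathcal X$ so that the largest real zero $\beta$ of $L(s,\chi)$ is as large as possible. Take $f=(1-\chi)\tau$ if this is non-zero, and $f=\tau$ otherwise. Let $L,C$ be as in lemma~\ref{lem:deviation}, fix $g\in C$, and let $F$ be the fixed field of $\langle g\rangle$. The degree of $L$ is bounded, so $\log D_L\ll\log N$ (cf.~\cite[\S1]{Serre81}). There are $O(\sqrt x+\log N)$ primes of norm at most $x$ which have degree greater than one or divide $N$. So it suffices to show that the number $\pi_C(x)$ of primes of norm at most $x$ with Frobenius class $C$ is $\gg x/\log x$.

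Suppose first that GRH holds. Fix a non-zero smooth function $\varphi\geq0$ supported in $(1/2,1)$. The indicator function of $C$ is a linear combination, with bounded coefficients, of characters induced from $\langle g\rangle$. The explicit formula for the corresponding Hecke $L$-functions (cf.~\cite[th.~5.11]{IK}) gives
\[
	\sum_{\p\nmid N,\ \Frob_\p\in C}\varphi(q_\p/x)\log q_\p
	=\frac{\#C}{[L:K]}\,x\int\varphi+O(\sqrt x\log N),
\]
and the claim follows.

In general, \cite[th.~1.4]{TZ} shows that for $c_1$ large and $x\geq N^{c_1}$ we have
\[
	\pi_C(x)\geq\frac{\#C}{2[L:K]}\left(\Li(x)-\chi_1(g)\Li(x^{\beta_1})\right).
\]
The last term is present only if the $L$-function of a real character $\chi_1$ of $\Gal(L/F)$ has a Landau--Siegel zero $\beta_1$. Fix $c_2>0$ small in terms of $K$. If the term is absent, or if $\beta_1\leq1-c_2/\log N$, we conclude by enlarging $c_1$.

Suppose then that $\beta_1>1-c_2/\log N$. By \cite[lem.~3]{Stark}, $\beta_1$ is a simple zero of $\zeta_L$, and there is no larger real zero. By \cite[th.~3]{Stark}, there is an extension $K_1/K$ in $L$, of degree at most two, such that the zeta function of a field between $K$ and $L$ vanishes at $\beta_1$ exactly when that field contains $K_1$. Hence $\beta\geq\beta_1$ by the choice of $\chi$. Since $\zeta_L/\zeta_{K_\chi}$ is entire, we get $\beta=\beta_1$.

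As $c_2$ is small, $\chi$ is non-trivial and is not in the finite set of lemma~\ref{lem:cm}. Thus $f=(1-\chi)\tau$ and $\chi(g)=-1$. The zero is simple, so $\zeta_K(\beta)\neq0$ and $K_1=K_\chi\not\subseteq F$. Therefore $\zeta_{FK_\chi}/\zeta_F$ vanishes at $\beta_1$, which means that $\chi_1$ is the restriction of $\chi$. Hence $\chi_1(g)=-1$, and again $\pi_C(x)\gg x/\log x$.
\end{proof}


\section{Rational Numbers Close to One}\label{sec:close}

For a positive rational number $\xi=v/u$ in lowest terms, put
\[
	r(\xi)=\rad(uv),\qquad \|\xi\|=\log(uv)=\sum_p|\ord_p\xi|\log p.
\]
In this section $x$ is large and $T=\log x$. We study the set
\[
	\Xi(x)=\left\{\,v/u\ :\ \gcd(u,v)=1,\quad 0<u<v\leq3x,\quad v/u\leq1+12/\sqrt x\,\right\}.
\]
Its elements satisfy $\|\xi\|\leq3T$, and $|\ord_p\xi|\leq2T$ for every $p$.

\subsection{Separation}

We begin with a gap principle of a kind familiar from $S$-unit equations (cf.~\cite{Evertse}).

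\begin{lem}\label{lem:cover}
Suppose $s$ is square free and $0<\eta\leq1$. The positive rationals $\gamma$ with $r(\gamma)\mid s$ and $\|\gamma\|\leq3T$ can be split into at most $(5/\eta)^{\omega(s)}$ classes so that $\|\gamma/\gamma'\|\leq3\eta T$ for any $\gamma,\gamma'$ in one class.
\end{lem}

\begin{proof}
Through their exponents, these numbers are points in a ball of radius $3T$ in a real normed space of dimension $\omega(s)$. Take a maximal subset with mutual distances greater than $3\eta T/2$. The balls of radius $3\eta T/4$ about its points are disjoint, so comparing volumes shows that it has at most $(1+4/\eta)^{\omega(s)}$ points. Assign each $\gamma$ to a nearest one.
\end{proof}

\begin{cor}\label{cor:gap}
Suppose $s$ is square free. At most $30^{\omega(s)}$ elements of $\Xi(x)$ have the form $\gamma\delta$ with $r(\gamma)\mid s$, $\|\gamma\|\leq3T$ and $\|\delta\|\leq T/6$.
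\end{cor}

\begin{proof}
Take $\eta=1/6$. If $\xi=\gamma\delta$ and $\xi'=\gamma'\delta'$ with $\gamma,\gamma'$ in one class, then $\|\xi/\xi'\|\leq5T/6$. On the other hand, if $\xi>\xi'$, then $1<\xi/\xi'\leq1+12/\sqrt x$. The numerator and denominator of $\xi/\xi'$ are then at least $\sqrt x/12$, so $\|\xi/\xi'\|\geq T-\log144$. For large $x$ these bounds are incompatible.
\end{proof}

We also use the following case of the theorem of Baker and W\"ustholz \cite{BW}. If $\alpha_1,\alpha_2,\alpha_3$ are positive rationals and $b_1,b_2,b_3$ are integers of absolute value at most $B$, where $B\geq3$, then either $\sum b_i\log\alpha_i=0$ or
\begin{equation}\label{eqn:baker}
	-\log\Big|\sum b_i\log\alpha_i\Big|\leq c_3\log B\prod\max\{1,\|\alpha_i\|\},
\end{equation}
with $c_3$ absolute.

\subsection{Small Radicals}

Corollary~\ref{cor:gap} shows that at most $R^{1+o(1)}$ elements of $\Xi(x)$ have $r(\xi)\leq R$. We need to save a power of $R$. We cannot afford a factor $x^\e$, since $R$ may be much smaller than any power of $x$.

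\begin{prop}\label{prop:count}
If $R\geq\log x$, then $\#\{\xi\in\Xi(x):r(\xi)\leq R\}\ll R^{1-1/2000}$.
\end{prop}

\begin{proof}
Put $M=\log R$ and $k=M/(1000\log M)$. Note that $M\geq\log T$, so $R$ is large. Every $o(1)$ below tends to zero as $R\to\infty$, uniformly in $x$. We have
\[
	30^{\omega(s)}\leq R^{o(1)}\quad\mbox{for }s\leq R,
	\qquad (5M^4)^k=R^{0.004+o(1)}.
\]
We divide the $\xi$ into four cases and show that each case contains at most $R^{0.999+o(1)}$ of them.

\medskip\noindent
\emph{Case 1: $r(\xi)\leq\sqrt R$ or $\omega(r(\xi))>k$.}
Let $j=\lceil k\rceil$. The number of integers up to $R$ with at least $j$ distinct prime factors is at most
\[
	\frac R{j!}\Big(\sum_{p\leq R}\frac1p\Big)^j\leq R\Big(\frac{2e\log M}j\Big)^j=R^{0.999+o(1)}.
\]
By corollary~\ref{cor:gap} with $\delta=1$, each value of $r(\xi)$ occurs at most $R^{o(1)}$ times.

\medskip\noindent
\emph{Case 2: $r(\xi)>\sqrt R$ and no prime factor of $r(\xi)$ exceeds $R^{0.01}$.}
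List the prime factors so that $|\ord_p\xi|$ is non-decreasing. Let $d$ be the first partial product which is at least $R^{0.01}$, so that $d\leq R^{0.02}$. Write $\xi=\gamma\delta$ with $r(\delta)=d$ and $r(\gamma)=r(\xi)/d$. The quotient $\|\xi\|/\log r(\xi)$ is the mean of the numbers $|\ord_p\xi|$ with weights $\log p$, and $\|\delta\|/\log d$ is the same mean over an initial part of the list. Hence
\[
	\|\delta\|\leq\frac{\log d}{\log r(\xi)}\,\|\xi\|\leq0.04\cdot3T<T/6.
\]
Since $r(\gamma)\leq R^{0.99}$, corollary~\ref{cor:gap} leaves at most $R^{0.99+o(1)}$ such $\xi$.

\medskip
Every remaining $\xi$ can be written as $p^a\gamma$, where $p>R^{0.01}$ is prime, $0<|a|\leq2T$, and $s=r(\gamma)$ satisfies
\[
	p\nmid s,\qquad s\leq R/p\leq R^{0.99},\qquad \omega(s)+1\leq k.
\]

\noindent
\emph{Case 3: $\xi$ has this form and $M^4\leq T$.}
Fix $s$ and apply lemma~\ref{lem:cover} with $\eta=M^{-4}$, obtaining at most $(5M^4)^k$ classes. Suppose $\xi=p^a\gamma$ and $\xi'=(p')^{a'}\gamma'$ are distinct and $\gamma,\gamma'$ lie in one class. Then
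\[
	0<|a\log p-a'\log p'+\log(\gamma/\gamma')|\leq12/\sqrt x.
\]
We have $\log p,\log p'\leq M$ and $\max\{1,\|\gamma/\gamma'\|\}\leq3T/M^4$, so (\ref{eqn:baker}) gives
\[
	T/2-\log12\leq c_3\log(2T)\cdot M^2\cdot3T/M^4\ll T/M.
\]
This is false for large $x$. Thus each class accounts for at most one $\xi$, and summing over $s$ gives at most $R^{0.994+o(1)}$.

\medskip\noindent
\emph{Case 4: $\xi$ has this form and $M^4>T$.}
Fix $s$. There are at most $(4T+1)^k\leq(5M^4)^k$ choices for the pair $(a,\gamma)$. Given the pair, any two possible primes $p<p'$ satisfy
\[
	p'/p\leq(p'/p)^{|a|}\leq1+12/\sqrt x.
\]
They are also at most $\min\{R/s,3x\}\leq\sqrt{3xR/s}$, so there are $O(\sqrt{R/s})$ possibilities for $p$. The sum of $\sqrt{R/s}$ over $s\leq R^{0.99}$ is $O(R^{0.995})$, and so the total is at most $R^{0.999+o(1)}$.
\end{proof}

\subsection{Weights}

Define the \emph{weight} of $\xi=v/u\in\Xi(x)$ to be $y(\xi)=12\,u\,r(\xi)/\sqrt x$. Since $1\leq v-u\leq12u/\sqrt x$, we have $v\geq\sqrt x/12$ and
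\begin{equation}\label{eqn:weight}
	y(\xi)\geq(v-u)\,r(\xi)\geq\max\{\,r(\xi),\ \mu(\sqrt x/12)\,\}.
\end{equation}

When a factor $x^\e$ is harmless, counting is easier. The series $\sum n^{-\e}/\rad(n)$ converges, as its Euler product shows, and hence
\begin{equation}\label{eqn:rankin}
	\#\{\,n\leq9x^2:\rad(n)\leq Z\,\}\ll Zx^\e.
\end{equation}

\begin{lem}\label{lem:easy}
If $Y\geq1$, then $\#\{\xi\in\Xi(x):y(\xi)\leq Y\}\ll Y^{2/3}x^\e$.
\end{lem}

\begin{proof}
For the $\xi$ with $r(\xi)\leq Y^{2/3}$, apply (\ref{eqn:rankin}) and the divisor bound to $uv$. If $Z<r(\xi)\leq2Z$, then $v-u\leq Y/Z$ and one of $u,v$ has radical at most $\sqrt{2Z}$, so there are $O(YZ^{-1/2}x^\e)$ such $\xi$. Now sum over $Z=2^jY^{2/3}$ with $j\geq0$.
\end{proof}


\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We estimate the number of exceptional primes in $(x,2x]$ for large $x$. There are three steps:
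\begin{enumerate}
\item We attach an element of $\Xi(x)$ to each such prime and bound the number of primes attached to a given element.
\item We show that all weights are large.
\item We sum over $\Xi(x)$.
\end{enumerate}

\subsubsection*{Step 1}

Say that a prime $p\in(x,2x]$ \emph{belongs to} $\xi$ if $\xi=n'/n$ for some integers $n<n'$ in $I_p$ with the same radical. By lemma~\ref{lem:hasse}, every exceptional prime in $(x,2x]$ belongs to some $\xi$.

\begin{lem}\label{lem:belong}
If some prime belongs to $\xi$, then $\xi\in\Xi(x)$ and $y(\xi)\leq36\sqrt x$. The number of primes belonging to $\xi$ is $O(x/(y(\xi)\log x))$.
\end{lem}

\begin{proof}
We have $x/2\leq n<n'\leq3x$ and $n'-n\leq4\sqrt{2x}<6\sqrt x$, so $\xi\in\Xi(x)$. Write $n=gu$ and $n'=gv$ with $u,v$ coprime. A prime factor of $u$ divides $n'$ and not $v$, hence it divides $g$. By symmetry so does each prime factor of $v$. Thus $u\,r(\xi)$ divides $n$, and the number of possible $n$ is at most
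\[
	\frac{3x}{u\,r(\xi)}=\frac{36\sqrt x}{y(\xi)}.
\]
In particular $y(\xi)\leq36\sqrt x$. Given $n$, the prime $p$ satisfies $|p+1-n|\leq3\sqrt x$, so the Brun--Titchmarsh inequality leaves $O(\sqrt x/\log x)$ choices for it.
\end{proof}

\subsubsection*{Step 2}

\begin{lem}\label{lem:pasten}
For large $X$ we have $\log\mu(X)\gg(\log\log X)^2/\log\log\log X$.
\end{lem}

\begin{proof}
Let $u<v$ be coprime with $v\geq X$, and put $w=v-u$. If $w>\sqrt v$, then $w\rad(uv)>\sqrt X$. Otherwise we apply \cite[th.~1.4(1)]{Pasten}. It states that if $w+u=v$ are coprime positive integers with $w\leq v^{1-\eta}$, and if $R=\rad(uvw)$, then
\[
	\log v\leq\eta^{-1}\exp\left(\kappa\sqrt{\log R\,\log\log R}\right)
\]
with $\kappa$ absolute. Taking $\eta=1/2$ gives $\log R\,\log\log R\gg(\log\log X)^2$. The lemma follows because $R\leq w\rad(uv)$.
\end{proof}

\subsubsection*{Step 3}

Put $Y=\mu(\sqrt x/12)$. Lemma~\ref{lem:pasten} gives $Y\geq\log x$. By (\ref{eqn:weight}) and proposition~\ref{prop:count},
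\[
	\sum_{\xi\in\Xi(x)}\frac1{y(\xi)}
	\leq\sum_{j\geq0}\frac{\#\{\xi\in\Xi(x):r(\xi)\leq2^{j+1}Y\}}{2^jY}
	\ll Y^{-1/2000}.
\]
Lemma~\ref{lem:belong} therefore yields
\begin{equation}\label{eqn:upper}
	\Ex(2x)-\Ex(x)\ll\frac x{\log x}\,\mu(\sqrt x/12)^{-1/2000}.
\end{equation}
To bound $\Ex(x)$, discard the primes below $\sqrt x$, cover the others by dyadic intervals, and apply (\ref{eqn:upper}) and lemma~\ref{lem:pasten} to each interval. This gives theorem~\ref{thm:local}.\qed


\section{Proof of Theorem~\ref{thm:ell}}\label{sec:ell}

Only $1\Rightarrow2$ needs proof. Let $G,G'\subseteq\GL_2(\F_\ell)$ be the images of $G_K$ acting on the semisimplifications of $A[\ell],A'[\ell]$, and let $\Gamma\subseteq G\times G'$ be the joint image. Every $(g,g')\in\Gamma$ has $\det g=\det g'$. At a Frobenius element for $\p\in S$ not over $\ell$, we have $\det(1-g)\equiv\#A(k_\p)\pmod\ell$, and likewise for $A'$. As in \cite{HP}, the Chebotarev theorem turns the hypothesis into the following statement about $(g,g')\in\Gamma$:
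\begin{equation}\label{eqn:eig}
	1\mbox{ is an eigenvalue of }g\quad\Longleftrightarrow\quad1\mbox{ is an eigenvalue of }g'.
\end{equation}
We must show that $\Tr g=\Tr g'$ on $\Gamma$. There are four steps:
\begin{enumerate}
\item We show that $\Gamma$ is the graph of an isomorphism and choose an element of inertia.
\item We treat the case where both $G$ and $G'$ are reducible.
\item In the other case, we show that $\Gamma$ contains the scalars.
\item We compare traces along the cosets of a Cartan subgroup.
\end{enumerate}

\subsubsection*{Step 1}

If $(1,g')\in\Gamma$, then $g'$ has determinant $1$ and eigenvalue $1$, so it is unipotent. Such $g'$ form a normal $\ell$-subgroup of $G'$, which is trivial because $G'$ acts faithfully and semisimply. By symmetry, $\Gamma$ is the graph of an isomorphism $G\to G'$. We denote it by $g\mapsto g'$.

Consider an inertia group at the given prime over $\ell$. Choose an element of it whose image under a fundamental character of level two is a generator $\vartheta$ of $\F_{\ell^2}^\times$, and let $(t,t')$ be its image in $\Gamma$. Put $\zeta=\vartheta^{\ell+1}$, a generator of $\F_\ell^\times$. By \cite[\S1.11]{Serre72}, the eigenvalues of $t$ are $\{\zeta,1\}$ if the reduction of $A$ is ordinary and $\{\vartheta,\vartheta^\ell\}$ if it is supersingular, and likewise for $t'$. By (\ref{eqn:eig}), the elements $t,t'$ have the same eigenvalues. We speak of the \emph{split} and the \emph{non-split} case respectively. In the split case we choose bases so that $t=t'=\diag(\zeta,1)$.

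\subsubsection*{Step 2}

Suppose $G,G'$ are both reducible. Then we are in the split case and both groups are diagonal. We claim that $g'=g$ for all $g\in G$. After multiplying by a power of $t$, we may suppose $g=\diag(1,b)$. Then $g'$ has eigenvalue $1$ and determinant $b$. So if $g'\neq g$, then $b\neq1$ and $g'=\diag(b,1)$. But then $1$ is an eigenvalue of $g't'=\diag(b\zeta,1)$ and not of $gt=\diag(\zeta,b)$, contrary to (\ref{eqn:eig}).

By symmetry, we may suppose from now on that $G$ is irreducible.

\subsubsection*{Step 3}

\begin{lem}\label{lem:scalars}
The group $\Gamma$ contains $(z,z)$ for every scalar $z\in\F_\ell^\times$. Moreover, if $g\in G$ has an eigenvalue in $\F_\ell$, then $\Tr g=\Tr g'$.
\end{lem}

\begin{proof}
In the non-split case we have $(t,t')^{\ell+1}=(\zeta,\zeta)$. In the split case, let $\bar G\subseteq\PGL_2(\F_\ell)$ be the image of $G$. The image $\bar t$ of $t$ has order $\ell-1\geq4$. Since $\zeta^2\neq1$, no scalar multiple of $t$ other than $t$ is conjugate to $t$. Hence only diagonal matrices commute with $\bar t$, and $\bar G$ is not cyclic.

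By \cite[prop.~15, prop.~16]{Serre72}, either $G\supseteq\SL_2(\F_\ell)$, or $\bar G$ is dihedral or isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. The order of $\bar t$ excludes $\mathfrak A_4$, and in every other case $\bar t$ is conjugate in $\bar G$ to its inverse. The only scalar multiple of $t^{-1}$ with eigenvalues $\{\zeta,1\}$ is $s=\diag(1,\zeta)$, so $s$ is conjugate to $t$ in $G$. By step~1, the element $s'$ is conjugate to $t'$, commutes with it, and differs from it. Thus $s'=\diag(1,\zeta)$ and $(st,s't')=(\zeta,\zeta)$.

Finally, if $z\in\F_\ell^\times$ is an eigenvalue of $g$, then (\ref{eqn:eig}) applied to $(g/z,g'/z)$ shows that it is an eigenvalue of $g'$. The determinants agree, hence so do the traces.
\end{proof}

\subsubsection*{Step 4}

The algebra $\mathcal A=\F_\ell[t]$ has dimension two, and its unit group is generated by $t$ and the scalars. So $\mathcal A^\times\subseteq G$, and on $\mathcal A^\times$ the map $z\mapsto z'$ agrees with the trace-preserving algebra isomorphism $\F_\ell[t]\to\F_\ell[t']$ sending $t$ to $t'$. It remains to treat $g\in G\setminus\mathcal A^\times$. The function
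\[
	f(z)=\Tr(zg)-\Tr(z'g')
\]
extends to a linear form on $\mathcal A$. To get $f(1)=0$, it suffices to find two non-proportional zeros of $f$ in $\mathcal A^\times$.

Let $\Omega\subseteq\mathbb P^1(\F_\ell)$ be the set of points not fixed by $t$. The group $\mathcal A^\times/\F_\ell^\times$ acts simply transitively on it. Thus for each $P\in\Omega\cap g^{-1}\Omega$ there is $z\in\mathcal A^\times$ with $zgP=P$, and then $f(z)=0$ by lemma~\ref{lem:scalars}. As $zg$ is not scalar, it fixes at most two points. The set $\Omega\cap g^{-1}\Omega$ has $\ell+1$ points in the non-split case and at least $\ell-3$ in the split case. So we are done unless $\ell=5$ and we are in the split case.

In that case, suppose $h\in G$ has no eigenvalue in $\F_5$. Then neither has $h'$. Since scalars correspond to scalars, $h$ and $h'$ have the same order in $\PGL_2(\F_5)$. This order is $2$, $3$ or $6$, according as $(\Tr h)^2/\det h$ is $0$, $1$ or $3$. For order $2$ both traces vanish. For order $3$ the scalars $h^3=-\Tr h\det h$ and $(h')^3=-\Tr h'\det h'$ are equal, so the traces agree. Hence every $h\in G$ satisfies $\Tr h=\Tr h'$ or $(\Tr h)^2=3\det h$.

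Now let $a,d$ be the diagonal entries of $g$, and take $h=\diag(\nu,1)g$ with $\nu\in\F_5^\times$. Then
\[
	(\Tr h)^2-3\det h=(a\nu+d)^2-3\nu\det g
\]
is a non-zero polynomial in $\nu$ of degree at most two. So $f(\diag(\nu,1))=0$ for at least two of the four values of $\nu$.\qed

\begin{rem}
The hypothesis on the prime over $\ell$ cannot be dropped, however large $\ell$ is. Let $\ell\equiv3\pmod4$, let $A/\Q$ be the curve $y^2=x^3-x$, and let $A'$ be its twist by $\chi=(\frac{\cdot}{\ell})$. Suppose $p\nmid2\ell$. If $p\equiv3\pmod4$, then both curves have $p+1$ points. Otherwise their orders are the norms of $\pi-1$ and $\chi(p)\pi-1$, for some $\pi=a+bi\in\Z[i]$ of norm $p$. If $\ell$ divides either order, then $\pi\equiv\pm1\pmod\ell$, so $\chi(p)=1$ and the orders are equal. Thus (\ref{eqn:hp}) holds. But if $\chi(p)=-1$, then the orders differ by $4a$, and $\ell\nmid a$ because $a^2+b^2$ is not a square modulo $\ell$.
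\end{rem}


\section{Proofs of Theorems~\ref{thm:finite} and~\ref{thm:thin}}\label{sec:global}

\subsection{Finite Sets}

In theorem~\ref{thm:finite}, statement 1 implies the other two. Suppose $A,A'$ are not $K$-isogenous, and take $c_K$ large. Proposition~\ref{prop:many} provides $\gg X/\log X$ distinguishing primes up to $X$. By theorem~\ref{thm:local} one of them is not exceptional, so statement 2 fails.

Next replace $\Lambda$ by a minimal subset whose product exceeds $4\sqrt X$. It has $O(\log X)$ elements, so some distinguishing $p\leq X$ lies outside it. For a suitable $\p\in S$ of norm $p$ we have $0<|a_\p-a'_\p|\leq4\sqrt X$. If statement 3 held, then theorem~\ref{thm:ell} would make $a_\p-a'_\p$ divisible by every $\ell\in\Lambda$, which is impossible.\qed

\subsection{Sets of Density Zero}

We turn to theorem~\ref{thm:thin}. The primes of degree greater than one contribute $O(\sqrt x)$. We divide the others according to whether $a_\p=a'_\p$. The first kind is handled by a standard application of \cite{Serre81}.

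\begin{lem}\label{lem:equal}
Suppose $A,A'$ are not $\Kbar$-isogenous. The number of $\p\in S$ with $q_\p\leq x$ and $a_\p=a'_\p\neq0$ is $O(x/(\log x)^{8/7-\e})$, and under GRH it is $O(x^{13/14+\e})$. If $A$ has no complex multiplication over $\Kbar$, then the value $0$ may be allowed.
\end{lem}

\begin{proof}
Let $V,V',\tau$ be as in section~\ref{sec:dist}. The image $\mathcal G$ of $G_K$ in $\GL(V)\times\GL(V')$ is a $2$-adic Lie group of dimension $d\leq7$, and $\tau$ is an analytic function on it. Let $U$ be the interior of the zero set of $\tau$. By analyticity $U$ is also closed, and the rest $C$ of the zero set is a closed analytic subset of dimension at most $d-1$, stable under conjugation. For such a set, \cite[th.~8, th.~10]{Serre81} bound the number of $\p$ with $q_\p\leq x$ and $\Frob_\p\in C$ by $O(x/(\log x)^{1+1/d-\e})$, and under GRH by $O(x^{1-1/(2d)+\e})$.

Suppose $(g,g')\in U$. Then $\Tr(gb)=\Tr(g'b')$ for all $(b,b')$ in some open subgroup of $\mathcal G$, and hence for all $(b,b')$ in the $\Q_2$-algebra $\mathcal B$ it spans. By \cite{Faltings}, the $\mathcal B$-modules $V,V'$ are semisimple and have no common constituent. So $(1,0)\in\mathcal B$ and $\Tr g=0$. If $A$ has no complex multiplication, then $\mathcal B$ contains $\End(V)\times\{0\}$. This would force $g=0$, so $U$ is empty.
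\end{proof}

A prime of degree one with $a_\p\neq a'_\p$ and equal radicals has exceptional norm. Theorem~\ref{thm:local} thus completes the unconditional part of theorem~\ref{thm:thin}.

Now assume GRH, and consider such primes with norm in $(x,2x]$. For each of them, the ratio of the larger order to the smaller is an element $\xi=v/u$ of $\Xi(x)$, and the norm belongs to $\xi$.

\begin{lem}\label{lem:ratio}
Under GRH, each $\xi\in\Xi(x)$ arises from $O(x^{13/14}\log x)$ primes $\p$, uniformly in $\xi$.
\end{lem}

\begin{proof}
By symmetry it suffices to count the $\p$ with $v\,\#A(k_\p)=u\,\#A'(k_\p)$. Since $0<v-u\leq3x$, for large $x$ some prime $\ell\in[x^{1/14},2x^{1/14}]$ does not divide $v-u$. Let $\Gamma_\ell$ be the image of $G_K$ acting on $A[\ell]\times A'[\ell]$; it has at most $\ell^7$ elements. Unless $\p\mid\ell$, the Frobenius of $\p$ lies in
\[
	C=\{\,(g,g')\in\Gamma_\ell\ :\ v\det(1-g)=u\det(1-g')\,\}.
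\]
By Serre's theorem on homotheties (cf.~\cite[th.~3]{Wintenberger}), $\Gamma_\ell$ contains $(z,z)$ for all $z$ in a subgroup of $\F_\ell^\times$ whose index is bounded independently of $\ell$. The polynomial $v\det(1-zg)-u\det(1-zg')$ in $z$ has degree at most two and non-zero constant term $v-u$. So $C$ meets each coset of that subgroup at most twice, and $\#C/\#\Gamma_\ell\ll1/\ell$. The conditional Chebotarev theorem \cite[\S2.4]{Serre81} bounds the number of our primes by a constant times
\[
	\frac{\#C}{\#\Gamma_\ell}\,x+\#C\,\sqrt x\,\log(\ell x)
	\ll\frac x\ell+\ell^6\sqrt x\log x\ll x^{13/14}\log x.\qedhere
\]
\end{proof}

Put $Y=x^{1/14}$. By lemmas~\ref{lem:easy} and~\ref{lem:ratio}, the $\xi$ of weight at most $Y$ account for $O(Y^{2/3}x^{13/14+\e})$ primes. By lemmas~\ref{lem:easy} and~\ref{lem:belong} and a dyadic summation, the other $\xi$ account for $O(x^{1+\e}Y^{-1/3})$ primes. Both bounds are $O(x^{41/42+\e})$, and summing over dyadic ranges of the norm finishes the proof.\qed


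\section{Proof of Theorem~\ref{thm:size}}\label{sec:size}

\subsubsection*{Part 1}

Let $P=2\cdot3\cdot5\cdot7\cdot11$ and $Q=P+1$, and let $e$ be the order of $(\Z/Q^2\Z)^\times$. Suppose $v=b^e>1$ with $\rad(b)\mid P$. Then $Q^2\mid v-1$, so $g=P(v-1)/Q$ is divisible by every prime factor of $v(v-1)$. The integers $n=g(v-1)$ and $n'=gv$ thus have the same radical, and $n'-n=g\leq\sqrt n$. By lemma~\ref{lem:hasse}, all primes in $[n,n+\sqrt n\,]$ are exceptional. Distinct $v$ give disjoint intervals, because the numbers $\sqrt n=(v-1)\sqrt{P/Q}$ differ by more than one.

There are $\gg(\log x)^4$ such $v$ between $2^{-e-1}\sqrt x$ and $\sqrt x/2$: choose the exponents of $3,5,7,11$ first, and then that of $2$. The corresponding intervals lie in $[c_4x,x]$ for an absolute $c_4>0$. Each has length at least $2h$, where $h=\sqrt{c_4x}/2$.

Put $\theta(t)=\sum_{p\leq t}\log p$. Under the Riemann hypothesis, Selberg's estimate \cite{Selberg,SV} gives
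\[
	\int_{c_4x}^x\big(\theta(t+h)-\theta(t)-h\big)^2\,dt\ll hx(\log x)^2.
\]
An interval with $\theta(n+\sqrt n)-\theta(n)<h/2$ contributes at least $h^3/4$ to the integral, so there are $O((\log x)^2)$ of them. The remaining intervals contain $\gg\sqrt x\,(\log x)^3$ primes in total.

\subsubsection*{Part 2}

Assume the $abc$ conjecture, and suppose some prime in $(x,2x]$ belongs to $\xi=v/u$. Applying the conjecture to $(v-u)+u=v$ and using (\ref{eqn:weight}), we get $\sqrt x\ll v\ll y(\xi)^{1+\e}$. Lemma~\ref{lem:belong} gives $y(\xi)\leq36\sqrt x$. Hence
\[
	y(\xi)\gg x^{1/2-\e},\qquad v-u\leq12v/\sqrt x\ll x^\e,\qquad
	\min\{\rad(u),\rad(v)\}\leq6x^{1/4}.
\]
By (\ref{eqn:rankin}) there are $O(x^{1/4+2\e})$ such $\xi$, and by lemma~\ref{lem:belong} each accounts for $O(x^{1/2+\e})$ primes. A dyadic summation gives the claim.

\subsubsection*{Part 3}

If $\mu(X)\gg X^{\delta'}$, then (\ref{eqn:upper}) gives a power saving for $\Ex(x)$. For the converse we use a result of Matom\"aki \cite[lem.~1.2]{Matomaki}: there is $c_5>0$ such that any family of disjoint intervals $[n,n+\sqrt n\,]\subseteq[x,2x]$, each containing at most $c_5\sqrt n/\log n$ primes, has $O(x^{1/6})$ members.

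\begin{lem}\label{lem:lower}
Suppose $u<v$ are coprime, $v$ is large, and $m=(v-u)\rad(uv)\leq v^{1/10}$. If $x=u^2/(2(v-u)^2)$, then $x\gg v^{9/5}$ and $\Ex(2x)\gg x/(m\log x)$.
\end{lem}

\begin{proof}
The first claim holds because $v-u\leq v^{1/10}$. Let $n\in[x,3x/2]$ be a multiple of $u\rad(uv)=m\sqrt{2x}$. Then $n'=nv/u$ is an integer with the same radical as $n$, and $n'-n=n/\sqrt{2x}\leq\sqrt n$. So all primes in $[n,n+\sqrt n\,]$ are exceptional. These intervals are disjoint and lie in $[x,2x]$, and their number is $\gg\sqrt x/m\gg x^{1/3}$. By Matom\"aki's result, at least half of them contain $\gg\sqrt x/\log x$ primes.
\end{proof}

If $\Ex(x)\ll x^{1-\delta}$, then every pair as in the lemma has $m\gg x^\delta/\log x\gg v^\delta$. Hence $\mu(X)\gg X^{\delta'}$ with $\delta'=\min\{\delta,1/10\}$.\qed

\begin{rem}
Lemma~\ref{lem:lower} also shows that if theorem~\ref{thm:local} held for every $c>0$, then lemma~\ref{lem:pasten} would hold with an arbitrarily large implied constant. So the shape of our bound cannot be improved without improving what Pasten's theorem gives for $\rad(u(u+1))$.
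\end{rem}


\end{document}
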